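\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\PPT}{\mathcal{PPT}}
\newcommand{\conv}{\operatorname{conv}}

\title{Monotonicity and Lower Bounds for the\\ Number of Pseudo-Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aichholzer, Orden, Santos and Speckmann counted the pseudo-triangulations of the double circle, the single chain and the double chain, and showed that these counts are monotone in the set of pointed vertices. We prove monotonicity in an arbitrary point set, at every point satisfying a local condition that holds throughout their three families. We also show that the counts for the double circle and the single chain are sharp lower bounds in much larger classes. Finally, every set of $n$ points, $i$ of them interior, has at least $(5/4)^i$ times as many pointed pseudo-triangulations as the convex $n$-gon.
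\end{abstract}

\section{Introduction}

Let $A$ be a set of $n$ points in the plane, no three collinear, with $v$ extreme points and a set $A_I$ of $i$ interior points. A \emph{pseudo-triangulation} of $A$ is a plane graph on $A$ that tiles $\conv(A)$ by simple polygons with three convex angles each. The vertices of these angles are the \emph{corners} of the face. A vertex is \emph{pointed} if the directions of its edges lie in an open half-plane. The survey~\cite{RSS08} covers the theory and its applications.

We use the notation of~\cite{AOSS}. For $W\subseteq A_I$, the set $\PT_W(A)$ consists of the pseudo-triangulations whose pointed interior vertices are exactly those of $W$. The union of these sets is $\PT(A)$, and $\PPT(A)=\PT_{A_I}(A)$. It was conjectured in~\cite{AOSS} that
\begin{equation}\label{eq:mono}
|\PT_{W\cup\{p\}}(A)|\ \ge\ |\PT_W(A)|\qquad\text{for } p\in A_I\setminus W .
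\end{equation}
This was verified there for sets in almost convex position (such as the double circle), for the single chain and for the double chain. The last two cases rest on an intricate enumeration. Sets with one interior point are treated in~\cite{RRSS}, which also proves the general bound
\begin{equation}\label{eq:three}
|\PT_{W\cup\{p\}}(A)|\ \le\ 3\,|\PT_W(A)|.
\end{equation}
See~\cite{BSS} for further upper bounds.

From below, every set has at least $C_{n-2}$ pointed pseudo-triangulations~\cite{AAKS}, where $C_r$ is the Catalan number. The authors of~\cite{AOSS} suggest that, for fixed $v$ and $i$, the minimum is attained in almost convex position, where the interior points lie very close to distinct hull edges. Let $\langle\cdot\rangle$ be the linear form on polynomials with $\langle x^r\rangle=C_r$. By their recurrences, such a set has
\[
s(v,j,k)=\bigl\langle x^{v-2}(x-1)^j(2x-1)^k\bigr\rangle
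\]
pseudo-triangulations with $k$ prescribed pointed and $j$ prescribed non-pointed interior points. Up to a polynomial factor this is $4^v3^j7^k$.

Our aim is to carry these results from special families to general point sets. We need three definitions.
\begin{itemize}
\item An interior point $p$ is \emph{exposed} if it is extreme in $A\setminus\{t\}$ for some $t\in A$.
\item A ray from $p$, on a line containing no other point of $A$, is \emph{clear} if the triangle $pab$ has no point of $A$ in its interior whenever $a,b\in A\setminus\{p\}$ and the ray crosses the segment $ab$.
\item Two extreme points are \emph{opposite tips} if every line through two other points of $A$ separates them.
\end{itemize}

\begin{thm}\label{thm:mono}
If $p$ is exposed or has a clear ray, then \eqref{eq:mono} holds for every $W\subseteq A_I\setminus\{p\}$.
\end{thm}

\begin{thm}\label{thm:exposed}
If $W$ consists of $k$ exposed points, then $|\PT_W(A)|\ge s(v,i-k,k)$.
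\end{thm}

\begin{thm}\label{thm:tips}
If $n\ge4$ and $A$ has two opposite tips, then $|\PT_W(A)|\ge 2^{|W|}C_{n-3}$ for every $W\subseteq A_I$.
\end{thm}

\begin{thm}\label{thm:all}
Every point set satisfies
\[
|\PPT(A)|\ \ge\ \sum_{r=0}^i\binom ir C_{n-2-r}\ \ge\ (5/4)^i\,C_{n-2},
\qquad |\PT(A)|\ \ge\ (5/3)^i\,C_{n-2}.
\]
\end{thm}

Theorem~\ref{thm:mono} contains all the cases of \eqref{eq:mono} listed above. Theorem~\ref{thm:exposed} assumes nothing about the points outside $W$, and it is attained whenever $i\le v$.

Theorem~\ref{thm:tips} extends the bound proved in~\cite{AOSS} for the single chain. That set has opposite tips and satisfies $|\PT_W|\le2^{|W|}C_{n-2}$, so the theorem is sharp within a factor of four for every $W$. Its hypothesis does not restrict the order type of the other $n-2$ points: any set with distinct abscissae acquires opposite tips when we add one point far above it and one far below. Table~\ref{table} collects the resulting orders of growth.

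\begin{table}[htb]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
 & all interior points exposed & opposite tips & arbitrary\\ \hline
$|\PPT(A)|\ge$ & $4^v7^i$ & $8^n$ & $4^v5^i$\\ \hline
$|\PT(A)|\ge$ & $4^v10^i$ & $12^n$ & $4^v(20/3)^i$\\ \hline
attained by & almost convex position ($i\le v$) & single chain & \\ \hline
\end{tabular}
\caption{Lower bounds, up to polynomial factors.}\label{table}
\end{table}

The statement one would most like is Theorem~\ref{thm:exposed} with no hypothesis on $W$. We fall short of it: for arbitrary sets we obtain the base $5$ instead of $7$, where~\cite{AAKS} gives $4$. We make no claim about \eqref{eq:mono} beyond Theorem~\ref{thm:mono}, and we do not improve the bases $12$ and $20$ reached by the double chain.

We use the following standard facts~\cite{OS,RSS08}. Here $j=|A_I\setminus W|$.
\begin{itemize}
\item[(F1)] A non-crossing graph on $A$ extends to a pseudo-triangulation with the same pointed vertices. If all points of $W$ are pointed, it has at most $2n-3+j$ edges, with equality exactly when it belongs to $\PT_W(A)$.
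\item[(F2)] Let $e$ be an interior edge of $T\in\PT_W(A)$. There is at most one edge $e'\ne e$ with $T-e+e'\in\PT_W(A)$. If there is none, then $T-e$ is a pseudo-triangulation.
\item[(F3)] If $p\notin W$ and $T\in\PT_{W\cup\{p\}}(A)$, exactly one edge $e$ satisfies $T+e\in\PT_W(A)$.
\end{itemize}

Section~\ref{sec:clear} treats clear rays and Section~\ref{sec:exposed} treats exposed points. Section~\ref{sec:tips} derives Theorem~\ref{thm:tips} from a construction of non-crossing multigraphs, which is carried out in Section~\ref{sec:proof}. Section~\ref{sec:all} applies the same construction to arbitrary sets. Section~\ref{sec:double} confirms the order of magnitude predicted in~\cite{AOSS} for the double chain.

\section{Points with a clear ray}\label{sec:clear}

Fix an interior point $p$ with a clear ray $\rho$. If $p$ is non-pointed in a pseudo-triangulation $S$, let $\Delta(S)$ be the face that $\rho$ enters at $p$. Then $p$ is a corner of $\Delta(S)$.

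\begin{lem}\label{lem:single}
The side of $\Delta(S)$ opposite to $p$ is a single edge $e(S)$. Every ray from $p$ into the open angle of $\Delta(S)$ first leaves $\Delta(S)$ through the relative interior of $e(S)$.
\end{lem}

\begin{proof}
Let $b,c$ be the other corners. As in any pseudo-triangle, the opposite side is a convex chain from $b$ to $c$ inside the triangle $pbc$, and every ray into the open angle at $p$ first leaves through a point of this chain other than $b$ and $c$.

Suppose that the chain has more than one edge. Take consecutive vertices $u,u',u''$ on it such that $\rho$ crosses $uu'$ or $u'u''$. Then $\rho$ crosses $uu''$, and $u'$ lies inside the triangle $puu''$. This is impossible, since $\rho$ is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono} for clear rays]
Consider the $2|\PT_W(A)|$ pairs $(T,pa)$, where $T\in\PT_W(A)$ and $pa$ is one of the two edges of $\Delta(T)$ at $p$.

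Suppose first that $p$ is non-pointed in $T-pa$. By (F2) we obtain a pseudo-triangulation $S$, which is either $T-pa$ or a member $T-pa+e'$ of $\PT_W(A)$. The edge $e'$ cannot be incident to $p$. Otherwise $T+e'$ would be non-crossing with $W$ pointed, against (F1).

So the segment $pa$ starts in the open angle of $\Delta(S)$, and by Lemma~\ref{lem:single} it crosses $e(S)$. Hence $e(S)\notin T$, and
\[
S=T-pa+e(S)\in\PT_W(A).
\]
By (F2), $S$ determines the pair $(T,pa)$. There are therefore at most $|\PT_W(A)|$ pairs of this kind.

For each of the remaining pairs, at least $|\PT_W(A)|$ in number, $T-pa$ belongs to $\PT_{W\cup\{p\}}(A)$ by (F1). These graphs are distinct by (F3).
\end{proof}

Call a convex polygon with vertices in $A$ a \emph{pocket} if it has no point of $A$ in its interior, one of its edges is a hull edge of $A$, and none of its edges is crossed by a segment spanned by $A$.

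\begin{cor}
If every interior point is a vertex of a pocket, then \eqref{eq:mono} holds for all $W$ and $p$.
\end{cor}

\begin{proof}
Take a generic ray from $p$ through a hull edge of its pocket. A segment crossing this ray joins two vertices of the pocket, so the ray is clear.
\end{proof}

The corollary applies to the three families of~\cite{AOSS}. It also applies to a convex polygon with arbitrarily long flat concave chains along any of its edges, as studied in~\cite{HN}. If $p$ is the only interior point, every generic ray is clear.

\section{Exposed points and the double circle}\label{sec:exposed}

The idea is to cut the point set along the segment $tp$, where $t$ is the point whose removal exposes $p$. The two sides of the cut then behave like two extreme points. For the single chain this phenomenon appears in~\cite[Section 5.3]{RSS03}.

The result of the cut need not be realizable by straight lines. In this section we therefore work with \emph{configurations}, that is, uniform acyclic chirotopes $\chi$ of rank three~\cite{BLSWZ}. They can be drawn as point sets in topological planes~\cite{GPWZ}, where convex hulls and triangulations behave as usual. Edges $ab$ and $cd$ cross if
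\[
\chi(a,b,c)\ne\chi(a,b,d)\quad\text{and}\quad\chi(c,d,a)\ne\chi(c,d,b).
\]
The contraction $\chi(z,\cdot,\cdot)$ determines whether $z$ is extreme or exposed, which edges at $z$ are hull edges, and which sets of edges leave $z$ pointed.

For a configuration we define $\PT_W$ as the set of non-crossing graphs with $2n-3+j$ edges that contain the hull edges and whose pointed interior points are exactly those of $W$. By (F1) this agrees with the earlier definition for point sets. Every triangulation belongs to $\PT_\emptyset$.

\begin{lem}\label{lem:cut}
Let $p$ be an exposed point of a configuration $A$. There is a configuration $A'$ with $v+1$ extreme points and with interior points $A_I\setminus\{p\}$, in which exposed points remain exposed, such that
\[
|\PT_{W\cup\{p\}}(A)|\ \ge\ |\PT_W(A)|+|\PT_W(A')|
\qquad\text{for all }W\subseteq A_I\setminus\{p\}.
\]
\end{lem}

\begin{proof}
Let $p$ be extreme in $A\setminus\{t\}$. Then $t$ is extreme in $A$. The line $tp$ meets $\conv(A\setminus\{t\})$ in a segment that starts at $p$ and points away from $t$. In particular, no edge crosses $tp$.

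Split the other points into $Z_1=\{z:\chi(t,p,z)=-\}$ and $Z_2=\{z:\chi(t,p,z)=+\}$. A segment from $Z_1$ to $Z_2$ crosses the line $tp$ beyond $p$, so
\begin{equation}\label{eq:mixed}
\chi(t,z,z')=\chi(p,z,z')=+\qquad(z\in Z_1,\ z'\in Z_2).
\end{equation}

Every member of $\PT_W(A)$ contains $tp$, since otherwise $p$ would be pointed. Deleting this edge gives $|\PT_W(A)|$ members of $\PT_{W\cup\{p\}}(A)$ that avoid $tp$. We now construct members that contain it.

Let $A'=Z_1\cup Z_2\cup\{t_1,t_2\}$. Define $\phi_1,\phi_2\colon A'\to A$ as the identity on $Z_1\cup Z_2$, with
\[
\phi_1(t_1)=\phi_2(t_2)=t,\qquad \phi_1(t_2)=\phi_2(t_1)=p .
\]
On a triple containing a point of $Z_r$, put $\chi'=\chi\circ\phi_r$. This is well defined by \eqref{eq:mixed}.

For $z\in Z_1\cup Z_2$, the contraction $\chi'(z,\cdot,\cdot)$ is a relabelled copy of $\chi(z,\cdot,\cdot)$. The relation $\chi'(t_1,y,y')=+$ is a linear order, which lists $Z_1$, then $Z_2$, then $t_2$. The corresponding relation for $t_2$ is a linear order listing $t_1$, then $Z_1$, then $Z_2$.

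Thus every contraction of $\chi'$ is a chirotope of rank two. This is the three-term Grassmann--Pl\"ucker condition, so $\chi'$ is a chirotope~\cite[Theorem 3.6.2]{BLSWZ}. All other points lie on one side of $t_1t_2$, so $\chi'$ is acyclic and $t_1t_2$ is a hull edge. The claims on extreme and exposed points follow from the description of the contractions.

Map the edge $t_1t_2$ to $tp$, and map an edge $zy$ with $z\in Z_r$ to $z\phi_r(y)$. This is a bijection on edges. It preserves pointedness and hull edges at every point of $Z_1\cup Z_2$.

We claim that if two images cross, then so do the original edges. This is clear when neither image is incident to $t$ or $p$, and $tp$ crosses nothing. Two cases remain.
\begin{itemize}
\item An edge $tz$ or $pz$, with $z\in Z_r$, crosses $yy'$, with $y,y'\in Z_1\cup Z_2$. By \eqref{eq:mixed}, one of $y,y'$ lies in $Z_r$.
\item An edge $tz$ crosses $pz'$. Then $z$ and $z'$ lie on the same side of the line $tp$, hence in the same $Z_r$.
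\end{itemize}
In both cases two of the four endpoints lie in $Z_r$. So $\phi_r$ preserves the orientations of all four triples, and the claim follows.

Finally, the two linear orders show that $t_2z$ crosses $t_1z'$ whenever $z\in Z_1$ and $z'\in Z_2$. In the image of a non-crossing graph, the neighbors of $p$ other than $t$ therefore lie on one side of the line $tp$, and $p$ is pointed. Hence $\PT_W(A')$ is mapped injectively to members of $\PT_{W\cup\{p\}}(A)$ containing $tp$.
\end{proof}

Lemma~\ref{lem:cut} completes the proof of Theorem~\ref{thm:mono}. It also reduces Theorem~\ref{thm:exposed} to a bound for triangulations of configurations, for which we need two properties of $\langle\cdot\rangle$.

\begin{lem}\label{lem:catalan}
\begin{enumerate}
\item If $f$ and $g$ are products of factors $x$ and $x-1$, then $\langle f\rangle\ge0$ and $\langle fg\rangle\ge\langle f\rangle\langle g\rangle$.
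\item Let $f_1,\dots,f_m\in\{x,x-1\}$. For $S\subseteq\{1,\dots,m\}$, let $F(S)$ be the product of the numbers $\langle f_{a+1}\cdots f_{b-1}\rangle$ over all consecutive elements $a<b$ of $S\cup\{0,m+1\}$. Then $\sum_SF(S)=\langle xf_1\cdots f_m\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be the infinite tridiagonal matrix with diagonal $1,2,2,\dots$ and with ones next to the diagonal. Reading Dyck paths two steps at a time gives $\langle f\rangle=f(M)_{00}$. Part (1) follows because $M$ and $M-I$ have non-negative entries.

If all $f_c$ equal $x$, part (2) classifies the triangulations of a convex $(m+3)$-gon by the neighbors of one vertex. In general write $f_c=x-\varepsilon_c$, with indeterminates $\varepsilon_c$. Comparing the coefficients of $\prod_{c\in E}\varepsilon_c$ gives the same identity with the indices in $E$ deleted.
\end{proof}

The next proof adapts the polyline argument of Kupavskii, Volostnov and Yarovikov~\cite{KVY} for partial triangulations; see also~\cite{FS}.

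\begin{lem}\label{lem:triang}
Every configuration has at least $s(v,i,0)$ triangulations.
\end{lem}

\begin{proof}
We use induction on $n$, counting one triangulation for two points. Choose an extreme point $t$ and let $q_0,\dots,q_{m+1}$ be the other points in their order around $t$. For $1\le c\le m$, put $f_c=x$ if $q_c$ is extreme and $f_c=x-1$ otherwise. Then $s(v,i,0)=\langle xf_1\cdots f_m\rangle$.

A \emph{link} is a path $\gamma$ from $q_0$ to $q_{m+1}$ with increasing indices, each edge of which forms an empty triangle with $t$. An inner vertex of $\gamma$ is a \emph{peak} if it lies in the triangle spanned by $t$ and its two neighbors, and a \emph{valley} otherwise. Let $P(\gamma)$ and $V(\gamma)$ be the corresponding sets of indices.

The valleys cut $q_0,\dots,q_{m+1}$ into blocks $\{q_a,\dots,q_b\}$. In each block, $\gamma$ is the side of the convex hull facing $t$. So a peak is extreme in its block, although it is interior in $A$. Extreme points of $A$ are also extreme in their blocks. By induction and Lemma~\ref{lem:catalan}(1), a block has at least $\langle g_{a+1}\cdots g_{b-1}\rangle$ triangulations, where $g_c=f_c+1$ at peaks and $g_c=f_c$ elsewhere.

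Join $t$ to the vertices of $\gamma$, triangulate the blocks independently, and complete to a triangulation of $A$. The result determines $\gamma$, through the neighbors of $t$, and it determines the triangulations of the blocks. Expanding the factors $f_c+1$ and using Lemma~\ref{lem:catalan}(1), we see that $\gamma$ contributes at least
\[
\sum_{V(\gamma)\subseteq S\subseteq V(\gamma)\cup P(\gamma)}F(S)
\]
triangulations.

Every set $S$ occurs in this sum for some link. Indeed, cut $q_0,\dots,q_{m+1}$ into blocks at the indices of $S$, and concatenate the sides of their convex hulls that face $t$. This is a link through the points indexed by $S$, and all its other inner vertices are peaks. Lemma~\ref{lem:catalan}(2) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exposed}]
We prove the bound for all configurations, by induction on $k$. The case $k=0$ is Lemma~\ref{lem:triang}. For $k>0$ and $j=i-k$, Lemma~\ref{lem:cut} gives
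\[
|\PT_W(A)|\ \ge\ s(v,j+1,k-1)+s(v+1,j,k-1)\ =\ s(v,j,k),
\]
because $(x-1)+x=2x-1$.
\end{proof}

\section{Opposite tips and the single chain}\label{sec:tips}

To prove Theorem~\ref{thm:tips} we construct many non-crossing multigraphs and then count their supports.

Let $q_1,\dots,q_m$, with $m\ge2$, be points in general position with increasing abscissae. A \emph{diagram} is a finite multiset of segments $q_aq_c$ and of vertical rays starting at $q_2,\dots,q_{m-1}$, no two of which cross. Pointedness in a diagram takes the rays into account.

A \emph{datum} consists of non-negative integers $h_1,\dots,h_{m-1}$ and, for each $1<a<m$, two non-negative integers $\alpha_a,\beta_a$ and a \emph{type}, low or high. Put $h_0=0$ and $y^+=\max(y,0)$. The \emph{weight} of the datum is
\[
\sum_{a=1}^{m-1}(h_a-h_{a-1})^+\ +\ \sum_{a=2}^{m-1}(\alpha_a+\beta_a).
\]

\begin{prop}\label{prop:diagram}
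One can assign to every datum a diagram whose size equals the weight, with the following properties.
\begin{enumerate}
\item If $a$ is low and $\beta_a=0$, then $q_a$ is pointed and has no downward ray. If also $\alpha_a>0$, the upward direction lies in the closed convex cone spanned by the segments and rays at $q_a$.
\item If $a$ is high and $\alpha_a=0$, then $q_a$ is pointed and has no upward ray.
\item The diagram and the types determine the datum. The diagram alone distinguishes ``$a$ is low and $\beta_a=0$'' from ``$a$ is high and $\beta_a>0$''.
\end{enumerate}
\end{prop}

The proof is in Section~\ref{sec:proof}. The passage from diagrams to their supports goes as follows.

\begin{lem}\label{lem:count}
Consider $K$ disjoint families of data. In each family the types are fixed, the $h_a$ are arbitrary, $r$ specified numbers among the $\alpha_a,\beta_a$ are arbitrary positive integers, and the others are zero. Put $N=m-1+r$. If all the resulting diagrams are distinct and their supports have at most $N$ elements, then at least $KC_{m-1}$ different supports have exactly $N$ elements.
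\end{lem}

\begin{proof}
Decomposing a vector into its level sets shows that
\[
\Bigl\{h\in\mathbb R_{\ge0}^{m-1}:\sum_a(h_a-h_{a-1})^+\le1\Bigr\}
\]
is the convex hull of the origin and the indicator vectors of intervals. This is the polytope of positive roots of type $A_{m-1}$, whose volume is $C_{m-1}/(m-1)!$ by~\cite{GGP}. Hence each family has $(C_{m-1}+o(1))D^N/N!$ data of weight at most $D$, as $D\to\infty$.

A support with $e$ elements carries $\binom De$ multisets of size at most $D$, and there are finitely many supports. Comparing the leading terms gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tips}]
Choose coordinates with one tip $t^+$ vertically above the other, $t^-$. The remaining $m=n-2$ points have distinct abscissae. Call them $q_1,\dots,q_m$ from left to right. Every line $q_aq_c$ passes below $t^+$ and above $t^-$. It follows that $q_2,\dots,q_{m-1}$ are interior. Suppose that $k$ of them are in $W$ and $j$ are not.

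For $q_a\notin W$, let $a$ be low with $\alpha_a,\beta_a>0$. For $q_a\in W$, allow two choices: low with $\alpha_a>0=\beta_a$, or high with $\beta_a>0=\alpha_a$. This gives $2^k$ families, with
\[
N=m-1+2j+k=2m-3+j.
\]
Their diagrams are distinct by Proposition~\ref{prop:diagram}(3).

In the support of a diagram, replace upward rays by edges to $t^+$ and downward rays by edges to $t^-$. Then add the four edges $q_1t^\pm$ and $q_mt^\pm$. A triple with only one tip has the same orientation as if that tip were at vertical infinity. Moreover, $q_at^+$ and $q_ct^-$ are separated by the line $q_aq_c$. So the graph is non-crossing, and the $k$ chosen points are pointed.

If both $q_1$ and $q_m$ are extreme, (F1) says that the graph has at most $2n-3+j=N+4$ edges, with equality only for members of $\PT_W(A)$. Lemma~\ref{lem:count} gives $|\PT_W(A)|\ge2^kC_{m-1}$, as required.

Otherwise the hull is a triangle, and we may assume that $q_1$ is the interior one. Add also the hull edge $t^+t^-$. The bound in (F1) is now $2n-3+(j+1)=N+5$. So we obtain $2^kC_{m-1}$ members of $\PT_{W\setminus\{q_1\}}(A)$, all containing $q_1t^+$ and $q_1t^-$. If $q_1\notin W$ we are done. If $q_1\in W$, deleting either of these two edges makes $q_1$ pointed, and this gives $2^{k+1}C_{m-1}$ distinct members of $\PT_W(A)$.
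\end{proof}

\section{Proof of Proposition~\ref{prop:diagram}}\label{sec:proof}

We first draw curves instead of segments. They are specified by how many pass above and below each point, as in the usual coordinates for curve systems on a punctured disk~\cite{Dyn}. A fixed point argument then chooses these numbers so that all the curves can be straightened.

Fix a datum. For $1<a<m$ let $w_a=\min(h_{a-1},h_a)$. Given an integer vector $\theta$ with $0\le\theta_a\le w_a$, put
\begin{equation}\label{eq:du}
d_a=\theta_a-\beta_a,\qquad u_a=w_a-\theta_a-\alpha_a .
\end{equation}
Note that $d_a^++u_a^+\le w_a$.

Draw $h_a$ disjoint arcs across the vertical slab between $q_a$ and $q_{a+1}$, and number them from the bottom. At $q_a$, join the lowest $d_a^+$ arcs on the left to the lowest $d_a^+$ arcs on the right, in order, passing below $q_a$. Join the highest $u_a^+$ arcs on both sides in the same way, passing above $q_a$. All other arcs end at $q_a$. At $q_1$ and $q_m$ all arcs end. We call the resulting curves \emph{strands}.

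Fix $a$, and let $r(c)$ be the \emph{rise} of $q_c$: its height above $q_a$ divided by its horizontal distance from $q_a$. Follow the $s$-th arc on the right of $q_a$ rightwards, until its strand ends at some point $q_e$. Start with the value $r(e)$. For $c=e-1,\dots,a+1$ in turn, replace the value by
\begin{itemize}
\item its maximum with $r(c)$, if the strand passes above $q_c$;
\item its minimum with $r(c)$, if the strand passes below $q_c$.
\end{itemize}
Call the result $R_a(s)$, and define $L_a(s)$ symmetrically on the left. By general position, $L_a(s)+R_a(s')$ is never zero.

\begin{lem}\label{lem:order}
The numbers $L_a(s)$ and $R_a(s)$ are non-decreasing in $s$ and non-increasing in $\theta$.
\end{lem}

\begin{proof}
Let $s\le s'$ and $\theta\ge\theta'$. Follow arc $s$ for $\theta$ and arc $s'$ for $\theta'$ away from $q_a$. As long as both pass each point on the same side, their positions stay in the same order and the same operations are applied. If they then end together, the two values are equal.

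Otherwise let $q_c$ be the first point where they behave differently. We have $d_c\ge d'_c$ and $u_c\le u'_c$. So the first strand does not pass above $q_c$, and the second does not pass below it. At step $c$ the first value is therefore at most $r(c)$, and the second is at least $r(c)$. The remaining operations are common to both and preserve this inequality.
\end{proof}

Define
\begin{align*}
\lambda_a&=\bigl|\{1\le s\le w_a:\ L_a(s)+R_a(s)<0\}\bigr|,\\
\mu_a&=\bigl|\{1\le s\le w_a:\ L_a(h_{a-1}+1-s)+R_a(h_a+1-s)>0\}\bigr|.
\end{align*}
By Lemma~\ref{lem:order}, both sets are initial intervals. If $1\le s\le w_a-\lambda_a$, the two positions in the second line are at least $\lambda_a+1$, so the sum is positive. Hence $w_a-\mu_a\le\lambda_a$.

Let $\Phi(\theta)_a=\lambda_a$ if $a$ is low, and $\Phi(\theta)_a=w_a-\mu_a$ if $a$ is high. By Lemma~\ref{lem:order}, $\Phi$ is an order-preserving map of a finite box to itself. Iterating it from $\theta=0$ leads to a fixed point, which we use from now on. It satisfies $w_a-\mu_a\le\theta_a\le\lambda_a$, and so
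\begin{equation}\label{eq:fit}
d_a^+\le\lambda_a,\qquad u_a^+\le\mu_a .
\end{equation}

\begin{lem}\label{lem:straight}
Each strand passes every intermediate point on the same side as the segment joining its ends.
\end{lem}

\begin{proof}
Apply a vertical shear that makes the segment horizontal. This does not change the sums $L_a+R_a$.

Suppose that the strand passes below a point which lies below the segment, and let $q_a$ be a lowest such point. Seen from $q_a$, both ends of the strand have non-negative rise, and so does every other point that the strand passes below. The strand has the same position $s\le d_a^+$ on both sides of $q_a$, and it follows that $L_a(s)\ge0$ and $R_a(s)\ge0$. But $s\le\lambda_a$ by \eqref{eq:fit}, a contradiction. The other case is symmetric, with $\mu_a$ in place of $\lambda_a$.
\end{proof}

Replace every strand by its segment. Two strands keep their vertical order in all the slabs they share. By Lemma~\ref{lem:straight}, their segments are weakly in that order at both ends of the common range, so they do not cross.

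If $d_a<0$, add $-d_a$ downward rays at $q_a$. No segment passes below $q_a$ in this case. Likewise add $-u_a$ upward rays if $u_a<0$. The result is a diagram. Counting segments at their left ends, its size is
\[
h_1+\sum_{a=2}^{m-1}(h_a-d_a-u_a),
\]
which equals the weight by \eqref{eq:du}. Lemma~\ref{lem:straight} also shows that, for an arc ending at $q_a$, the value $L_a$ or $R_a$ is the actual rise of its segment.

(1) Here $d_a=\lambda_a\ge0$, so there is no downward ray. If all segments at $q_a$ go to the same side, then $q_a$ is pointed. Otherwise $\lambda_a<w_a$, and the lowest segments at $q_a$ on both sides have position $\lambda_a+1$. Their rises have positive sum. The convex angle between them thus contains the upward direction and all other segments at $q_a$, so $q_a$ is again pointed.

If $\alpha_a>0$, then either $u_a<0$ and there is an upward ray, or $d_a+u_a^+<w_a$ and there are segments on both sides. In both cases the cone contains the upward direction.

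(2) Here $u_a=\mu_a$, and the argument is symmetric.

(3) The numbers $h_a$, $d_a$ and $u_a$ can be read off the diagram. They determine the strands, hence $\lambda_a$ and $\mu_a$. The type then gives $\theta_a$, and \eqref{eq:du} gives $\alpha_a$ and $\beta_a$. Finally, $d_a=\lambda_a$ if $a$ is low with $\beta_a=0$, whereas $d_a<w_a-\mu_a\le\lambda_a$ if $a$ is high with $\beta_a>0$. \qed

\section{Bounds for arbitrary point sets}\label{sec:all}

Fix an extreme point $t$ of $A$. Call a pointed interior vertex $q$ of a graph \emph{upright} if the direction from $q$ to $t$ lies in the closed convex cone spanned by the edges at $q$.

\begin{lem}\label{lem:upright}
At least $C_{n-2}$ pointed pseudo-triangulations of $A$ have all their interior vertices upright.
\end{lem}

\begin{proof}
Send $t$ to upward vertical infinity by a projective map that preserves orientations, and let $q_1,\dots,q_m$ be the other $m=n-1$ points from left to right. Take the single family in which every index is low with $\alpha_a>0=\beta_a$. It has $N=2m-3=2n-5$.

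By Proposition~\ref{prop:diagram}(1), the support of each diagram, together with the hull edges $tq_1$ and $tq_m$, is a pointed non-crossing graph on $A$ whose interior vertices are upright. Now apply (F1) and Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
A new interior point $q$ can be added to a pointed pseudo-triangulation with two edges, in such a way that $q$ is not upright. Indeed, by (F1) and (F3) the graph extends to a pseudo-triangulation in which only $q$ is non-pointed. This adds three edges, all at $q$ because the old graph was maximal. Deleting any one of them gives a pointed pseudo-triangulation. The three resulting cones at $q$ tile the plane, so one of them misses the direction to $t$.

Fix a linear order on $A_I$. Choose $S\subseteq A_I$ and a pointed pseudo-triangulation of $A\setminus S$ as in Lemma~\ref{lem:upright}. Add the points of $S$ in increasing order, as just described.

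Both choices can be recovered from the result. Scan $A_I$ in decreasing order, and delete the current point if it is not upright in the current graph. When a point of $S$ is examined, it has only the two edges it was added with, so it is deleted. A point outside $S$ still has all its original edges, so it is kept.

This proves the first inequality, and the second follows from $C_{r+1}\le4C_r$. Finally, \eqref{eq:three} gives $|\PT_W(A)|\ge3^{|W|-i}|\PPT(A)|$. Summing over $W$ yields $|\PT(A)|\ge(4/3)^i|\PPT(A)|$.
\end{proof}

\section{The double chain}\label{sec:double}

For the double chain with $l$ interior points on each side, so that $n=2l+4$, the number $|\PT(A)|$ is determined in~\cite{AOSS} up to a polynomial factor. The precise order is predicted there, and it follows from a constant term evaluation.

\begin{prop}
This double chain satisfies $|\PT(A)|\in\Theta(20^nn^{-7/2})$.
\end{prop}

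\begin{proof}
Summing the formula of~\cite[Section 6]{AOSS} over all sets of pointed vertices gives $|\PT(A)|\in\Theta(C_l^2F_l)$, where
\[
F_l=\sum_{a,b=0}^l\binom la\binom lb2^{a+b}\binom{a+b+2}{a+1}.
\]
The last binomial coefficient is the constant term of $(1+z)^{a+1}(1+z^{-1})^{b+1}$. So $F_l$ is the constant term of $(1+z)(1+z^{-1})(3+2z)^l(3+2z^{-1})^l$. That is,
\[
F_l=\frac1{2\pi}\int_{-\pi}^{\pi}(2+2\cos\varphi)(13+12\cos\varphi)^l\,d\varphi .
\]
Laplace's method gives $F_l\in\Theta(25^ll^{-1/2})$, and $C_l^2\in\Theta(16^ll^{-3})$.
\end{proof}

\end{document}
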